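\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\e}{\varepsilon}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}
\title{The Kowalewski top: a Lax representation\\ with an undeformed reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a polynomial $3\times3$ monodromy matrix for the classical and quantum Kowalewski gyrostat on $e(3)$, $so(4)$ and $so(3,1)$, for arbitrary Casimir values and gyrostatic momentum. Its two factors obey the twisted reflection equation with Yang's $R$-matrix exactly, and its trace generates both integrals. A second construction, with numerical boundary matrices, covers the gyrostat in two constant fields. We also prove that on a generic orbit of $e(3)$ no polynomial $2\times2$ solution of Sklyanin's classical reflection equation, paired with a numerical boundary matrix, describes the top.
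\end{abstract}

\section{Introduction}

The Kowalewski top \cite{kow} and its gyrostatic extension \cite{yeh,kom87} are integrable on the family of Lie algebras
\begin{equation}\label{alg}
[l_i,l_j]=\eta\e_{ijk}l_k,\qquad [l_i,g_j]=\eta\e_{ijk}g_k,\qquad
[g_i,g_j]=\eta\kappa\,\e_{ijk}l_k .
\end{equation}
The cases $\kappa=0$, $\kappa>0$ and $\kappa<0$ are $e(3)$, $so(4)$ and $so(3,1)$. Here $\eta=i\hbar$, and the Poisson bracket is the limit of $\eta^{-1}[\,,]$ as $\eta\to0$. We write $l^2=(l,l)$ and $g^2=(g,g)$. The Casimir elements are
\[
a=g^2+\kappa l^2,\qquad b=(l,g).
\]
Put $X\circ Y=\frac12(XY+YX)$, $Z=\frac12(l\times g-g\times l)$ and $q=l_3+\gamma$, where $\gamma$ is the gyrostatic momentum. In a field of strength $c$ the integrals are
\begin{equation}\label{HI}
\begin{aligned}
H&=l^2+q^2-2cg_1,\\
I&=\bigl(q^2+\tfrac14\eta^2\bigr)l^2-2c\,q\circ Z_2-2cb\,l_1+c^2(g_1^2+g_3^2+\kappa l_2^2).
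\end{aligned}
\end{equation}
For $\eta=\gamma=0$ one has $4I=(H-\kappa c^2)^2-k_+k_-+4c^2a$, where $k_\pm=l_\pm^2+2cg_\pm+\kappa c^2$ and $X_\pm=X_1\pm iX_2$. The quantum integrals are known from direct calculation \cite{lap,kom81,kom01}.

Our purpose is to obtain this system from a quadratic $R$-matrix algebra, as the quantum inverse scattering method requires. Let $P=\sum e_{ij}\otimes e_{ji}$ and $Q=\sum e_{ij}\otimes e_{ij}$ act in $\mathbb C^N\otimes\mathbb C^N$, and let
\[
R(u)=1-\frac{\eta P}{u},\qquad R'(u)=1+\frac{\eta Q}{u}.
\]
We use the fundamental commutation relation (FCR)
\begin{equation}\label{fcr}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)
\end{equation}
and the twisted reflection equation (RE) of Olshanski \cite{ols,mno}
\begin{equation}\label{re}
R(u-v)S_1(u)R'(u+v)S_2(v)=S_2(v)R'(u+v)S_1(u)R(u-v).
\end{equation}
For $N=2$ the latter is another form of Sklyanin's reflection equation \cite{skl}. For larger $N$ it describes soliton non-preserving boundaries \cite{acdfr}.

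Three constructions with a two-dimensional auxiliary space come closest to this aim.
\begin{itemize}
\item Kuznetsov and Tsiganov \cite{kt89,ts02} solved the classical and quantum problems on the orbits with $b=0$.
\item Tsiganov \cite{ts96} extended their matrix to all $b$, to the gyrostat, and to $so(4)$ and $so(3,1)$. His reflection equation contains an extra dynamical term proportional to $b$, and the Lax pair becomes a triad $\dot U=[M,U]+N$.
\item Kuznetsov \cite{kuz} found an undeformed solution for all $b$ and $\kappa$. It is classical, it requires $\gamma=0$, and its entries have poles at $l_2=0$.
\end{itemize}
The Lax matrices of Reyman and Semenov-Tian-Shansky \cite{rs} and their $so(4)$ deformation \cite{kst} exist for all parameters, but they obey linear $r$-matrix relations \cite{mar,kt06}. It is noted in \cite{kt06} that these linear relations persist for operators. We know of no undeformed quadratic structure for the quantum top with $b\ne0$, or for the classical gyrostat with $b\gamma\neq0$.

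We give such a structure for all parameters by taking $N=3$ and keeping the cyclic angle conjugate to $\gamma$ (Theorems 1 and 2). The matrices were found by forming Schur complements in the $5\times5$ Lax matrix of \cite{rs,kst}. The idea of passing from a loop algebra to a monodromy matrix through minors is taken from \cite{ts96}, and the extra angle is the $SO(2)$ factor of \cite{rs}. Theorem 3 treats two fields. Theorem 4 shows that the dynamical term of \cite{ts96} cannot be removed within the polynomial $2\times2$ setting of that paper.

\section{The twisted reflection equation}

The facts in this section belong to the theory of twisted Yangians \cite{skl,ols,mno,no}. We include short proofs because we need degenerate quadratic forms and the exact shifts of the spectral parameter. In components, (\ref{re}) reads
\begin{equation}\label{comp}
\begin{aligned}
(u^2-v^2)[S_{ij}(u),S_{kl}(v)]={}&\eta(u+v)\bigl(S_{kj}(u)S_{il}(v)-S_{kj}(v)S_{il}(u)\bigr)\\
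&-\eta(u-v)\bigl(S_{ik}(u)S_{jl}(v)-S_{ki}(v)S_{lj}(u)\bigr)\\
&+\eta^2\bigl(S_{ki}(u)S_{jl}(v)-S_{ki}(v)S_{jl}(u)\bigr).
\end{aligned}
\end{equation}
A solution may be multiplied by any central function of $u$. The algebras in which we invert matrices are Noetherian domains, so a one-sided inverse is a two-sided inverse over the skew field of fractions.

\begin{lemma}
Let $G$ be a numerical symmetric matrix, possibly degenerate. Let $F=-F^t$ satisfy
\begin{equation}\label{FF}
[F_{ij},F_{kl}]=\eta(G_{jk}F_{il}+G_{il}F_{jk}-G_{ik}F_{jl}-G_{jl}F_{ik}).
\end{equation}
Then $S(u)=(u+\eta/2)G+F$ obeys the RE.
\end{lemma}

\begin{proof}
Put $X=G_{jk}F_{il}+G_{il}F_{jk}$ and $Y=G_{ik}F_{jl}+G_{jl}F_{ik}$. The three large brackets in (\ref{comp}) equal $(u-v)X$, $(u+v+\eta)Y$ and $(u-v)Y$. So the right-hand side is $\eta(u^2-v^2)(X-Y)$.
\end{proof}

\begin{lemma}
If $S(u)$ obeys the RE, then so does each of its principal submatrices. If $S(u)$ is invertible, then $S^{-1}(-u-N\eta/2)$ obeys the RE too.
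\end{lemma}

\begin{proof}
The first claim holds because (\ref{comp}) contains no summation. For the second, invert (\ref{re}). The matrix $R(u)^{-1}$ is proportional to $R(-u)$, and $Q^2=NQ$ gives $R'(u)^{-1}=R'(-u-N\eta)$.
\end{proof}

\begin{lemma}
{\rm(a)} Let $S_+$ and $S_-$ obey the RE, and let the entries of $S_+$ commute with those of $S_-$. Then $t(u)=\tr S_+^t(-u)S_-(u)$ satisfies $[t(u),t(v)]=0$.

{\rm(b)} Let $S$ be an invertible solution and $K$ an invertible numerical symmetric matrix. Then $[\tr KS(u),\tr K^{-1}S^{-1}(v)]=0$.
\end{lemma}

\begin{proof}
(a) Put $W=S_1(u)R'(u+v)S_2(v)$ and $W'=S_2(v)R'(u+v)S_1(u)$. The entries of $W$ are
\[
S_{ij}(u)S_{kl}(v)+\frac{\eta}{u+v}S_{ik}(u)S_{jl}(v).
\]
In $\tr W_+^t(-u,-v)W_-(u,v)$ the two cross terms cancel after the exchange $j\leftrightarrow k$. This trace therefore equals $\bigl(1-\eta^2/(u+v)^2\bigr)t(u)t(v)$. With $W'$ in place of $W$ we get the same multiple of $t(v)t(u)$. The two traces coincide, since $W'=R(u-v)WR(u-v)^{-1}$, $R$ is symmetric, and $R(v-u)$ is proportional to $R(u-v)^{-1}$.

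(b) The map $S\mapsto O^tSO$ with numerical $O$ preserves (\ref{comp}), so we may take $K=1$. Write $S=S(u)$, $\bar S=S^{-1}(v)$, $R=R(u-v)$ and $\zeta=\eta/(u-v)$. By (\ref{re}), the matrices $X=\bar S_2RS_1$ and $X'=S_1R\bar S_2$ are conjugate by $R'(u+v)$, which commutes with $P$. Hence $\tr X=\tr X'$ and $\tr PX=\tr PX'$. Now
\[
\tr X=\tr\bar S\,\tr S-\zeta\tr(\bar SS),\qquad \tr PX=(1-N\zeta)\tr(\bar SS),
\]
and the same formulas hold for $X'$ with $S$ and $\bar S$ interchanged. The claim follows.
\end{proof}

We also use two standard properties \cite{mno}. The FCR is preserved by shifts of $u$ and by $T(u)\mapsto T^{-1}(-u)$. If $T$ obeys the FCR, $K$ obeys the RE, and their entries commute, then $T(u)K(u)T^t(-u)$ obeys the RE. By Lemma 1, $K$ may be any numerical symmetric matrix.

\section{The top and the rotor}

In this section and the next we write
\[
s=u+\tfrac12\eta,\qquad x=u^2-\tfrac14\eta^2=s(s-\eta).
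\]
To the algebra (\ref{alg}) we assign the $3\times3$ matrix
\begin{equation}\label{Tm}
T_-(u)=s\,\Sigma_-+\Lambda_-,\qquad
\Lambda_-=\mat{0&-\kappa xl_3-bg_3&xg_1+bl_1\\ \kappa xl_3+bg_3&0&xg_2+bl_2\\ -xg_1-bl_1&-xg_2-bl_2&0}.
\end{equation}
Here $\Sigma_-$ is the symmetric matrix whose entries, for $i,j=1,2$, are
\[
(\Sigma_-)_{ij}=(\kappa x+g^2)\delta_{ij}-g_i\circ g_j+\kappa\,l_i\circ l_j,\qquad
(\Sigma_-)_{i3}=Z_i,\qquad (\Sigma_-)_{33}=x+l^2.
\]

A plane rotor is described by the algebra $e(2)$:
\[
[p,n_1]=\eta n_2,\qquad [p,n_2]=-\eta n_1,\qquad [n_1,n_2]=0.
\]
To it we assign
\begin{equation}\label{Tp}
T_+(u)=\mat{n_2^2&-n_1n_2&un_1-n_2p\\ -n_1n_2&n_1^2&un_2+n_1p\\ -un_1-pn_2&-un_2+pn_1&u^2+p^2}.
\end{equation}

\begin{theorem}
The matrices $T_-(u)$ and $T_+(u)$ obey the RE {\rm(\ref{re})} with $N=3$. These are identities in the universal enveloping algebras, so they hold for all values of the Casimir elements.
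\end{theorem}

\begin{proof}
We show that $T_-$ is a block of the inverse of a linear solution, as in Olshanski's centralizer construction \cite{ols}. For operator vectors $X,Y$ put
\[
\hat X_{ij}=-\e_{ijk}X_k,\qquad \mathsf M(X,Y)=\mat{\hat X&Y\\-Y^t&0}.
\]
Keeping the order of the factors, one has
\begin{equation}\label{prod}
\mathsf M(X,Y)\mathsf M(X',Y')=
\mat{X_jX'_i-Y_iY'_j-\delta_{ij}(X,X')&X\times Y'\\-(Y\times X')^t&-(Y,Y')}.
\end{equation}
Let $G=\diag(1,1,1,\kappa)$, $\tilde G=\diag(\kappa,\kappa,\kappa,1)$ and
\[
F=\mathsf M(l,g),\qquad \tilde F=\mathsf M(\kappa l,g),\qquad F^*=\mathsf M(g,l).
\]
Relations (\ref{alg}) are exactly (\ref{FF}) for $F$ and $G$. Moreover $G\tilde G=\kappa$, $F\tilde G=G\tilde F$ and $GF^*G=\mathsf M(g,\kappa l)$. From (\ref{prod}) and
\[
l\times l=\eta l,\qquad g\times g=\eta\kappa l,\qquad l\times g+g\times l=2\eta g
\]
we obtain
\[
FF^*=\eta GF^*-b,\qquad F\tilde F+GF^*GF^*=2\eta G\tilde F-a.
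\]
In terms of $E=F-\eta G$ and $\tilde E=\tilde F-\eta\tilde G$ these relations become
\[
E\tilde G=G\tilde E,\qquad EF^*=-b,\qquad E\tilde E+GF^*GF^*=\kappa\eta^2-a.
\]
Consequently the matrix $\mathcal T=s^3\tilde G+s^2\tilde E-sF^*GF^*+bF^*$ satisfies
\[
(sG-E)\,\mathcal T=\kappa s^4+(a-\kappa\eta^2)s^2+b^2 .
\]
The right-hand side is central, and $sG-E=-S(-u-2\eta)$ for the solution $S$ of Lemma 1. By Lemma 2 with $N=4$, the matrix $\mathcal T$ and its principal submatrices obey the RE.

For $i,j\le3$ the entries of $\mathcal T$ are
\begin{gather*}
\mathcal T_{ij}=s(\kappa x+g^2)\delta_{ij}+\kappa s^2\hat l_{ij}+s(\kappa l_il_j-g_jg_i)+b\hat g_{ij},\qquad
\mathcal T_{44}=s(x+l^2),\\
\mathcal T_{i4}=s^2g_i-s(g\times l)_i+bl_i,\qquad
\mathcal T_{4i}=-s^2g_i+s(l\times g)_i-bl_i .
\end{gather*}
Substitute $l\times g=\eta g+Z$, $g\times l=\eta g-Z$ and
\[
\kappa l_il_j-g_jg_i=\kappa\,l_i\circ l_j-g_i\circ g_j-\eta\kappa\,\hat l_{ij}.
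\]
The submatrix with indices $1,2,4$ then becomes (\ref{Tm}).

For the rotor put
\[
\mathcal E(w)=\mat{w&-p&n_1\\p&w&n_2\\-n_1&-n_2&0}.
\]
By Lemma 1 with $G=\diag(1,1,0)$, the matrix $\mathcal E(u+\eta/2)$ obeys the RE. Multiplying out and moving $p$ to the right gives
\[
\mathcal E(-u-\eta)\,T_+(u)=-u\,(n_1^2+n_2^2).
\]
The right-hand side is central, so Lemma 2 with $N=3$ applies.
\end{proof}

\section{The Lax pair for the Kowalewski gyrostat}

Let $\phi$ be the angle conjugate to $\gamma$. Thus $[\gamma,f(\phi)]=\eta f'(\phi)$, and both $\gamma$ and $\phi$ commute with $l$ and $g$. Put
\[
O=\mat{\cos\phi&-\sin\phi&0\\ \sin\phi&\cos\phi&0\\0&0&1},\qquad
\begin{gathered}
l'=Ol,\qquad g'=Og,\\
p=-q,\qquad n=c\,(\cos\phi,\sin\phi)^t.
\end{gathered}
\]
Then $l',g'$ satisfy (\ref{alg}) with the same Casimir elements, and $p,n$ satisfy the relations of $e(2)$. The two sets commute, because $[l_3,l']=-[\gamma,l']$ and likewise for $g'$. We define the monodromy matrix by
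\begin{equation}\label{U}
U(u)=T_+^t(-u;p,n)\;T_-(u;l',g').
\end{equation}

\begin{theorem}
Let $\kappa$, $c$, $a$ and $b$ be arbitrary.

{\rm(a)} The trace of $U(u)$ does not contain $\phi$ and equals
\begin{equation}\label{tu}
t(u)=s\Bigl[x^2+\bigl(H+\kappa c^2+\tfrac14\eta^2\bigr)x+I\Bigr],
\end{equation}
with $H$ and $I$ as in {\rm(\ref{HI})}. One has $[t(u),t(v)]=0$, and $\gamma$ may be given any numerical value.

{\rm(b)} In classical mechanics $U=O\mathcal LO^{-1}$, where
\[
\mathcal L(u)=\mat{0&0&cu\\0&c^2&-cq\\-cu&-cq&u^2+q^2}T_-(u;l,g)
\]
depends on $l,g,\gamma$ only. This matrix satisfies the Lax equation
\begin{equation}\label{lax}
\{H,\mathcal L(u)\}=[\mathcal M(u),\mathcal L(u)],\qquad
\mathcal M(u)=2\mat{0&q&c\\-q&0&0\\-g_1-\kappa c&-g_2&u}.
\end{equation}
\end{theorem}

\begin{proof}
(a) Let $m=(n_2,-n_1)^t$. Since $[p,m]=-\eta n$, we have $T_+(-u)=\Sigma_+-s\Lambda_+$ with
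\[
\Sigma_+=\mat{mm^t&-p\circ m\\-p\circ m^t&u^2+p^2},\qquad \Lambda_+=\mat{0&n\\-n^t&0}.
\]
Symmetric and antisymmetric matrices are orthogonal under the trace pairing. Hence
\[
t(u)/s=\tr\Sigma_+\Sigma_--\tr\Lambda_+^t\Lambda_- ,
\]
where $\Sigma_-$ and $\Lambda_-$ are built from $l',g'$. For a vector $X'=OX$ one has $\sum n_iX'_i=cX_1$ and $\sum m_iX'_i=-cX_2$. Therefore
\[
t(u)/s=c^2(\kappa x+g^2-g_2^2+\kappa l_2^2)-2c\,q\circ Z_2+(u^2+q^2)(x+l^2)-2c(xg_1+bl_1),
\]
which is (\ref{tu}). Commutativity follows from Theorem 1 and Lemma 3(a). The element $\gamma$ is central in the algebra generated by $l,g,\gamma$, so it can be replaced by a number.

(b) The identity $U=O\mathcal LO^{-1}$ expresses the covariance of (\ref{Tm}) and (\ref{Tp}) under rotations about the third axis. At $\eta=0$ we have $T_\pm^t(u)=\pm T_\pm(-u)$, so $U=T_+T_-$.

If $Y(u)$ Poisson commutes with a solution $S$, the classical limit of (\ref{comp}) gives
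\[
\{\tr (YS)(u),S(v)\}=\frac{(SY)(u)S(v)-S(v)(YS)(u)}{u-v}
-\frac{(S^tY^t)(u)S(v)-S(v)(Y^tS^t)(u)}{u+v}.
\]
Put
\[
M=\frac{U(u)}{u-v}+\frac{U(-u)}{u+v},
\]
and let $M'$ be the same expression built from $T_-T_+$. Taking $(S,Y)=(T_\mp,T_\pm)$, we get
\[
\{t(u),T_-(v)\}=M'T_-(v)-T_-(v)M,\qquad \{t(u),T_+(v)\}=MT_+(v)-T_+(v)M'.
\]
Thus $\{t(u),U(v)\}=[M,U(v)]$. Write $U=\sum_{k\le5}U_ku^k$ and expand at large $u$. The coefficient of $u^3$ gives $\{H,U(v)\}=2[U_4+vU_5,U(v)]$, where
\[
U_5=e_{33},\qquad O^{-1}U_4O=\mat{0&0&c\\0&0&0\\-g_1-\kappa c&-g_2&0}.
\]
Finally $\{H,\phi\}=2q$, so $O^{-1}\{H,O\}=2q(e_{21}-e_{12})$. Subtracting this matrix from $2O^{-1}(U_4+vU_5)O$ gives $\mathcal M(v)$.
\end{proof}

On an orbit with $bc\neq0$, equation (\ref{lax}) is equivalent to the equations of motion. Indeed, the coefficient of $u^3$ in $\mathcal L_{23}$ is $-cq$, so $\mathcal L$ determines $l_3$ and $T_-$. The matrix $\Lambda_-$ then determines the other five variables.

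\section{The gyrostat in two fields}

For $\kappa=0$ there is a second construction, which follows the original scheme of \cite{kt89}: a solution of the FCR is placed between two numerical boundary matrices. It uses the Cayley--Klein parameters of the body.

Let $h\in SU(2)$ have columns $\psi,\chi$, and let $h^{-1}$ have rows $\bar\psi,\bar\chi$. The momenta act by $[l_k,h]=-\frac i2\eta\,h\sigma_k$, where $\sigma_k$ are the Pauli matrices. Put $j_3=il_3$ and $j_\pm=il_\pm$, so that $[j_+,j_-]=2\eta j_3$. Then
\begin{equation}\label{spin}
[j_+,\chi]=\eta\psi,\quad [j_+,\bar\psi]=-\eta\bar\chi,\quad
[j_-,\psi]=\eta\chi,\quad [j_-,\bar\chi]=-\eta\bar\psi ,
\end{equation}
and the other commutators of $j_\pm$ with these spinors vanish. Under $j_3$ the spinors $\psi,\bar\chi$ have weight $\eta/2$, and $\chi,\bar\psi$ have weight $-\eta/2$.

Let $w_0=i\gamma-\eta/2$ and $w=w_0-u$, where $\gamma$ is now a number. Define
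\begin{equation}\label{T3}
T(u)=\mat{\chi\bar\chi&w\psi-\chi j_+\\ w\bar\psi-j_-\bar\chi&A(u)},\qquad
A(u)=\tfrac14\eta^2-l^2-(u-iq)^2.
\end{equation}
This is a $3\times3$ analogue of the matrix of the Neumann system in \cite{kt89,ts96}.

Let $\mathbf f,\mathbf f'$ be two fixed vectors in space. Their body components $\alpha,\beta$ are defined by $h^{-1}(\mathbf f,\sigma)h=(\alpha,\sigma)$ and $h^{-1}(\mathbf f',\sigma)h=(\beta,\sigma)$. With $\epsilon=i\sigma_2$, introduce the symmetric matrices
\[
G_+=2\epsilon\,(\mathbf f-i\mathbf f',\sigma),\qquad G_-=-2(\mathbf f+i\mathbf f',\sigma)\,\epsilon,\qquad K_\pm=\diag(G_\pm,1).
\]
We also need the operators
\[
V_{\mu\nu}=2\psi_\mu\bar\psi_\nu j_3+\psi_\mu\bar\chi_\nu j_-+\chi_\mu\bar\psi_\nu j_+,\qquad
L(w)=\mat{w-\eta+V&\psi\\ \bar\psi&0}.
\]

\begin{theorem}
The matrix {\rm(\ref{T3})} obeys the FCR. The commuting family $t(u)=\tr K_+T(u)K_-T^t(-u)$ equals $u^4+(2H_2-\frac12\eta^2)u^2+I_2$, where
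\begin{align*}
H_2&=l^2+q^2-2(\alpha_1+\beta_2),\\
I_2&=\bigl(l^2-q^2-\tfrac14\eta^2\bigr)^2+B^tG_+B+CG_-C^t+(\chi^tG_+\chi)(\bar\chi G_-\bar\chi^t),
\end{align*}
with $B=w_0\psi-\chi j_+$ and $C=w_0\bar\psi-j_-\bar\chi$. Both operators commute with
\[
J=\tr\bigl(\operatorname{adj}K_+\;L^t(i\gamma+\eta)\,\operatorname{adj}K_-\;L(i\gamma+\eta)\bigr).
\]
\end{theorem}

\begin{proof}
From (\ref{spin}) and $\psi\bar\psi+\chi\bar\chi=1$ we get
\[
[V_{\mu\nu},\psi_\rho]=\eta\delta_{\nu\rho}\psi_\mu,\qquad [V_{\mu\nu},\bar\psi_\rho]=-\eta\delta_{\mu\rho}\bar\psi_\nu .
\]
A vector field on the group is determined by its action on $\psi$ and $\bar\psi$. Hence
\[
[V_{\mu\nu},V_{\rho\tau}]=\eta(\delta_{\nu\rho}V_{\mu\tau}-\delta_{\mu\tau}V_{\rho\nu}).
\]
For a matrix $w\Pi+E$ with numerical $\Pi$, the FCR means $[E_{ij},E_{kl}]=\eta(\Pi_{kj}E_{il}-\Pi_{il}E_{kj})$. With $\Pi=\diag(1,1,0)$ these are the relations just found, so $L$ obeys the FCR.

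Put $\hat h=\diag(h,1)$. Using (\ref{spin}) and $A=j_-j_+-w(w+2j_3+\eta)$, we find
\[
L(w)=\hat h\mat{w+2j_3+\eta&j_-&1\\ j_+&w&0\\1&0&0}\hat h^{-1},\qquad
T(u)=\hat h\mat{0&0&w\\0&1&-j_+\\ w&-j_-&A}\hat h^{-1},
\]
and then $L(w)T(u)=w$. Thus $T(u)=wL^{-1}(w_0-u)$ obeys the FCR. By Lemma 3(a) the operators $t(u)$ commute.

The off-diagonal blocks of $T$ are $B-u\psi$ and $C-u\bar\psi$. The entries of $B$ commute with those of $\psi$, and the entries of $C$ with those of $\bar\psi$. So the odd terms cancel, and
\[
t(u)=A(u)A(-u)-u^2(\psi^tG_+\psi+\bar\psi G_-\bar\psi^t)+B^tG_+B+CG_-C^t+(\chi^tG_+\chi)(\bar\chi G_-\bar\chi^t).
\]
Here
\[
A(u)A(-u)=u^4+2\bigl(l^2+q^2-\tfrac14\eta^2\bigr)u^2+\bigl(l^2-q^2-\tfrac14\eta^2\bigr)^2.
\]
Since $\psi^t\epsilon=\bar\chi$ and $\epsilon\bar\psi^t=-\chi$, we have $\psi^tG_+\psi=2(\alpha_+-i\beta_+)$ and $\bar\psi G_-\bar\psi^t=2(\alpha_-+i\beta_-)$. Their sum is $4(\alpha_1+\beta_2)$. This proves the formula for $t(u)$.

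For the last claim we check that $T^t(u)L^t(w+3\eta)=w+\eta$. Note that $\sum_\mu\chi_\mu V_{\nu\mu}=\psi_\nu j_-$ and $\sum_\mu\psi_\mu V_{\nu\mu}=2\psi_\nu j_3+\chi_\nu j_+$. The four blocks of the product are therefore
\begin{align*}
(\mu,\nu):&\quad \bar\chi_\mu\bigl((w+2\eta)\chi_\nu+\psi_\nu j_-\bigr)+(w\bar\psi_\mu-j_-\bar\chi_\mu)\psi_\nu=(w+\eta)\delta_{\mu\nu},\\
(\mu,3):&\quad \bar\chi_\mu\,(\bar\psi\chi)=0,\\
(3,\nu):&\quad (w+2\eta)(w\psi_\nu-\chi_\nu j_+)+(w+\eta)(2\psi_\nu j_3+\chi_\nu j_+)-\psi_\nu j_+j_-+A\psi_\nu=0,\\
(3,3):&\quad \textstyle\sum_\mu(w\psi_\mu-\chi_\mu j_+)\bar\psi_\mu=w+\eta .
\end{align*}
For invertible $K_\pm$ it follows that the inverse of $T(v)K_-T^t(-v)$ is a scalar multiple of
\[
L^t(w_0+v+3\eta)\,K_-^{-1}L(w_0-v).
\]
Apply Lemma 3(b), remove the scalar factor and put $v=-3\eta/2$. This gives $[t(u),J]=0$. The identity is polynomial in $K_\pm$, so it holds for all $K_\pm$.
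\end{proof}

The operator $H_2$ is the Hamiltonian of the gyrostat in two fields \cite{bog,rs}. For $\eta=\gamma=0$ the function $I_2$ is Bogoyavlensky's integral $|l_+^2+2\alpha_++2i\beta_+|^2$. Taking $\beta=0$ and $\alpha=cg$, we recover the Hamiltonian (\ref{HI}) on $e(3)$ with no condition on $b$.

\section{The two-dimensional auxiliary space}

We now turn to the classical top with $\kappa=\gamma=0$ and $c\ne0$, on a complex orbit $\mathcal O$ with fixed $a$ and $b$. The matrices of \cite{kt89,ts96,kuz} all have the form
\begin{equation}\label{two}
T(u)=A(x)+uN(x),\qquad N=\mat{D&B\\C&-D},\qquad x=u^2,
\end{equation}
where $A,B,C,D$ are now scalar polynomials in $x$. Sklyanin's classical reflection equation is
\begin{equation}\label{cre}
\{T_1(u),T_2(v)\}=\frac{[P,T_1(u)T_2(v)]}{u-v}+\frac{T_1(u)PT_2(v)-T_2(v)PT_1(u)}{u+v}.
\end{equation}
A constant factor in the $r$-matrix can be absorbed into $u$. The numerical boundary matrices are $K(u)=\alpha+uk$ with $\alpha\in\mathbb C$ and $\tr k=0$.

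We rely on the following result of Lesfari \cite{les} and of Adler and van Moerbeke \cite{avm}. For generic values of $a$, $b$, $H$ and $\mathcal K=k_+k_-$, the level set is
\[
\mathcal X=\mathcal A\setminus(\mathcal D_+\cup\mathcal D_-),
\]
where $\mathcal A$ is an abelian surface. The Hamiltonian fields of the integrals extend to translation-invariant fields on $\mathcal A$. The curves $\mathcal D_\pm$ are smooth of genus 3, and in our normalization each is birational to
\begin{equation}\label{curve}
(1+r^2)^2z^4-(1+r^2)(2Hz^2+8cbz+4c^2a)+\mathcal K=0 .
\end{equation}
Here $z$ and $r$ are the limits of $l_\mp$ and $l_\pm/2l_3$ at a pole of the solution. Genus 2 Jacobians isogenous to $\mathcal A$ are studied in \cite{fgn}. What matters below is the position of their theta divisors.

\begin{lemma}
{\rm(a)} For $b\ne0$ the curves $\mathcal D_\pm$ have no nonconstant map to a curve of genus 2.

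{\rm(b)} A finite-dimensional space of regular functions on $\mathcal X$ that is stable under a nonzero translation-invariant field consists of constants.
\end{lemma}

\begin{proof}
(a) Put $W=(1+r^2)z^2$. Then (\ref{curve}) reads
\[
W^2-2HW+\mathcal K-4c^2a(1+r^2)=8cb(1+r^2)z .
\]
So $z$ is rational in $W$ and $r$. Squaring gives a quartic equation in $W,r$, with right-hand side $64c^2b^2(1+r^2)W$. A plane quartic of geometric genus 3 is smooth, so $\mathcal D_\pm$ is not hyperelliptic.

By the Hurwitz formula, a map from genus 3 to genus 2 is an unramified double cover. Every such cover has the form $y_1^2=f_2(x)$, $y_2^2=f_4(x)$ with $\deg f_j=j$. It is a double cover of the conic $y_1^2=f_2(x)$, and so it is hyperelliptic.

(b) A curve of genus 3 has no nonzero holomorphic vector field. The given field is therefore transversal to $\mathcal D_\pm$ at a general point, and it raises the order of any pole along $\mathcal D_\pm$. In a finite-dimensional stable space there can be no poles.
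\end{proof}

\begin{theorem}
On a generic orbit $\mathcal O$ there is no matrix {\rm(\ref{two})}, of any degree, whose coefficients are polynomial in $l,g$ and which satisfies the following conditions for some numerical $K(u)$:
\begin{itemize}
\item[\rm(i)] $T$ obeys {\rm(\ref{cre})} and $\det KT\not\equiv0$;
\item[\rm(ii)] the coefficients of $T$ include four independent functions on $\mathcal O$;
\item[\rm(iii)] the coefficients of $t=\tr KT$ commute with $H$ and $I$, and two of them are independent.
\end{itemize}
\end{theorem}

Condition (ii) says that a general point of the orbit is determined by $T$ up to finitely many choices.

\begin{proof}
Suppose that $T$ exists. By (\ref{cre}), the leading coefficient of $T$ and the polynomial $\Delta(x)=\det T$ commute with all entries of $T$. By (ii) they are constant on $\mathcal O$. After dividing by a numerical polynomial in $x$, we may assume that $A$ and $N$ have no common constant root. From now on subscripts on $A,B,D,N,t$ denote coefficients of powers of $x$.

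Constant conjugations preserve (\ref{cre}). Call a basis adapted if $k=\left(\begin{smallmatrix}\beta&0\\ \delta&-\beta\end{smallmatrix}\right)$ in it. In such a basis
\[
t=2\alpha A+x(2\beta D+\delta B).
\]
Here $B\not\equiv0$. Otherwise $(A+uD)(A-uD)=\Delta$ would make $A$, $D$ and $t$ constant.

Write $\langle X\rangle=\bigl(B(x)X(x')-B(x')X(x)\bigr)/(x-x')$. In any basis, (\ref{cre}) gives
\begin{equation}\label{br}
\begin{aligned}
\{B(x),B(x')\}&=0,&\{B(x),A(x')\}&=2x'\langle D\rangle,\\
\{B(x),D(x')\}&=2\langle A\rangle,\qquad&\{D(x),A(x')\}&=-x'\langle C\rangle .
\end{aligned}
\end{equation}

\emph{Step 1: the degree of $T$ in $u$ is 4 or 5.}
Take any basis with $B\not\equiv0$. If a root $x_0$ of $B$ is constant or multiple, then $\{B(x),\cdot\}$ vanishes at $x=x_0$, and (\ref{br}) gives $A(x_0)=D(x_0)=0$. Then $\Delta(x_0)=0$, so $x_0$ is constant, and the last bracket gives $C(x_0)=0$. We have excluded this. Hence the roots $x_j=u_j^2$ of $B$ are simple and nonconstant.

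As usual in separation of variables \cite{kuz}, put $m_j=A(x_j)+u_jD(x_j)$. Then $m_j\ne0$ because $\Delta(x_j)\neq0$, and (\ref{br}) gives
\begin{equation}\label{sov}
\{x_i,x_j\}=0,\qquad \{x_i,m_j\}=-2\delta_{ij}u_jm_j .
\end{equation}
The roots are thus independent and in involution, so there are at most two. A generic choice of basis now shows that $d=\deg N\le2$.

Suppose that $\deg A>d$, and take a basis with $\deg B=d$. The leading term in $x'$ of the third bracket in (\ref{br}) gives $\deg A=d+1$ and $\{B(x),D_d\}=-2A_{d+1}B(x)$. So $D_d$ commutes with the roots of $B$ but not with $B_d$. Then $B_d,x_1,\dots,x_d$ are independent and in involution, and $d\le1$.

In all cases $\deg_uT\le5$. The coefficients $t_3$ and $t_0=2\alpha A_0$ are constant, the latter because $A_0^2=\Delta(0)$. By (iii), $t_1$ and $t_2$ are independent, and their fields span the translation-invariant fields on a generic $\mathcal X$. If $\deg_uT\le3$, then $t_2$ is constant, which is impossible.

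\emph{Step 2: $B_2\ne0$ in some adapted basis.}
If $\deg_uT=4$, the leading term of (\ref{cre}) gives $\{t_2,T\}=2A_2[k,T]$ with $A_2$ constant. By Lemma 4(b), $T$ is constant on $\mathcal X$, contrary to (ii). So $\deg_uT=5$, and $N_2\ne0$ is constant.

In an adapted basis put $Y=2(\alpha D+\beta A)$. By (\ref{br}),
\begin{equation}\label{Bt}
\{B(x),t(x')\}=2x'\langle Y\rangle .
\end{equation}
Suppose that $B_2=0$ in every adapted basis. Then every eigenvector of $k$ is an eigenvector of $N_2$. This leaves two cases.

In the first case $N_2$ is proportional to $k$. The leading term of (\ref{cre}) gives $\{A_2,T\}=[N_2,T]$, which is nonzero because $B\not\equiv0$. It also gives $\{A_2,t\}=\tr K[N_2,T]=0$. So $A_2$ is a function of the integrals, and its field is nonzero and translation-invariant. Lemma 4(b) again contradicts (ii).

In the second case $\beta=0$ and $D_2\neq0$. Then $\alpha\ne0$ by (i), and (\ref{Bt}) gives $\{B(x),t_2\}=-4\alpha D_2B(x)$. By Lemma 4(b), $B$ is constant on $\mathcal X$. The same equation then forces $B\equiv0$, a contradiction.

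\emph{Step 3: the theta divisor.}
Fix an adapted basis in which $B_2$ is a nonzero constant. Put
\[
y_j=Y(x_j),\qquad \Phi(x)=\frac{t^2-4(\alpha^2-\beta^2x)\Delta}{x}.
\]
Then $\Phi$ is a polynomial of degree at most 5, and its coefficients are constant on $\mathcal X$. At a root of $B$ we have $t=2\alpha A+2\beta xD$ and $\Delta=A^2-xD^2$. It follows that $y_j^2=\Phi(x_j)$. Also
\[
u_jy_j=(\alpha+\beta u_j)m_j-(\alpha-\beta u_j)\Delta(x_j)/m_j .
\]
By (\ref{sov}), $m_j$ is not a function of $u_j$, so $y_j\not\equiv0$.

Equation (\ref{Bt}) gives
\[
\{x_1,t(x')\}=-2x'y_1\,\frac{x'-x_2}{x_1-x_2},
\]
and the same with the two roots interchanged. So the forms $\sum dx_j/y_j$ and $\sum x_j\,dx_j/y_j$ are, up to a constant factor, dual to the fields of $t_1$ and $t_2$. They are therefore a basis of the holomorphic 1-forms on $\mathcal A$.

Let $\Gamma$ be the smooth model of $y^2=\Phi(x)$. The points $(x_j,y_j)$ define a generically finite rational map from $\mathcal A$ to $\operatorname{Sym}^2\Gamma$, and our two forms are pulled back by this map. Taking traces shows that they are holomorphic on the component of $\operatorname{Sym}^2\Gamma$ that contains the image. Hence $\Gamma$ is irreducible of genus at least 2, which means that $\Phi$ is square-free of degree 5.

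The polynomial $B/B_2$ is monic of degree 2 and divides $\Phi-Y^2$. By Mumford's description \cite{mum}, such pairs $(B/B_2,\;Y\bmod B)$ parametrize $\operatorname{Jac}\Gamma\setminus\Theta$, where $\Theta\cong\Gamma$ is the theta divisor. The coefficients of $B$ and $Y$ are regular on $\mathcal X$, so we get a dominant regular map
\[
\mathcal X\to\operatorname{Jac}\Gamma\setminus\Theta .
\]
A rational map from a smooth variety to an abelian variety is regular. This map therefore extends to a surjection $\mathcal A\to\operatorname{Jac}\Gamma$. The preimage of $\Theta$ lies in $\mathcal D_+\cup\mathcal D_-$, so one of these curves maps onto $\Gamma$. This contradicts Lemma 4(a).
\end{proof}

Neither genericity nor polynomiality can be dropped. At $b=0$ the quartic of Lemma 4 degenerates to a double conic, and the matrix of \cite{kt89} exists. If poles are allowed, there is the matrix of \cite{kuz}.

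\section{Conclusions}

The Kowalewski gyrostat is an open $gl(3)$ system with twisted boundaries and Yang's $R$-matrix. This holds in classical and quantum mechanics, on $e(3)$, $so(4)$ and $so(3,1)$, for all values of $a$, $b$ and $\gamma$, and also for the body in two fields. No dynamical term is needed, and a Lax pair replaces the triad of \cite{ts96}. Because the RE holds exactly, any solution of the FCR in an independent quantum space can be inserted between $T_+$ and $T_-$. This gives commuting transfer matrices for $gl(3)$ chains with the top at one end and the rotor at the other.

Theorem 4 shows that the polynomial $2\times2$ scheme on the orbit had to be abandoned. It makes no claim about $2\times2$ matrices on enlarged phase spaces. We have not studied the spectrum of (\ref{tu}).

\end{document}
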